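\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Periodic solutions and global dynamics of a rotor\\ coupled to an elastic support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A driven pendulum weakly coupled to a damped linear oscillator is considered. Chicone showed that simple zeros of a bifurcation function give periodic solutions of this system near resonance. Here all recurrent motions in an arbitrary bounded region are determined for small coupling, under explicit nondegeneracy conditions. They are two equilibria, finitely many nonresonant cycles, and the periodic solutions given by the bifurcation function. All are hyperbolic, their stability types are computed, and every solution converges to one of them. For a linear motor characteristic this gives the exact number of periodic solutions of all periods. Horseshoes are shown to occur near a critical torque at which nondegeneracy fails.
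\end{abstract}

\noindent{\bf AMS subject classifications.} 34C15, 34C25, 34C29, 34C37, 37B20.

\section{Introduction}
This paper lists, for small $\e>0$, all periodic solutions and all other limit sets in any given bounded part of the phase space of the coupled oscillators $S_\e$:
\begin{align*}
\ddot z+\Omega^2z&=-\e\bigl(F(z)+\lambda\dot z+P(\theta,\dot\theta)\bigr)+O(\e^2),\\
\ddot\theta+\sin\theta&=-\e\bigl(M(\dot\theta)+zU'(\theta)\bigr)+O(\e^2).
\end{align*}
Three conditions are assumed throughout.
\begin{enumerate}
\item All functions, including the remainders as functions of $(z,\dot z,\theta,\dot\theta,\e)$, are smooth and $2\pi$-periodic in $\theta$. The constants $\Omega$ and $\lambda$ are positive.
\item The function $U$ is even, and $P$ is even in each argument.
\item $vM(v)>0$ for all sufficiently large $|v|$.
\end{enumerate}

The system describes an unbalanced rotor under gravity, with angle $\theta$ and motor characteristic $M$, on a support with displacement $z$. Condition 2 says that the coupling is reversible and mirror symmetric. Condition 3 says that the motor cannot sustain arbitrarily high speeds. The choice
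\begin{equation}\label{model}
P=A\dot\theta^2\cos\theta,\qquad U=B\cos\theta,\qquad M=m_1+m_2\dot\theta
\end{equation}
is the strong gravity model of Chicone \cite{c95}. He derived a bifurcation function for resonant coupled oscillators and computed it for (\ref{model}). He proved that its simple zeros, which occur in pairs, continue to periodic solutions.

That result bounds the number of periodic solutions from below. It gives no upper bound, since each resonance has its own range of $\e$, resonances accumulate on the separatrix, and periods may grow as $\e\to0$. Three questions are left open in \cite[\S4.1]{c95}: whether each pair consists of a sink and a saddle, whether the coupled system has nonperiodic attractors, and whether it has horseshoes.

We prove that, under nondegeneracy conditions on first order data, the bifurcation function finds every periodic solution except for finitely many cycles on which the support is almost at rest. Apart from two equilibria there is no other recurrence (Theorem~\ref{main}). Consider (\ref{model}) with $AB>0$, $m_2>0$, and $m_1\ge0$ outside an explicit countable set. For small $\e$ the answer to the first question is then yes, and the answer to the other two is no (Theorem~\ref{count}). The exceptional torques accumulate only at $4m_2/\pi$. Within $O(\e)$ of that value horseshoes do exist (Theorem~\ref{chaos}).

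Later work has extended the continuation and stability theory of individual periodic solutions; see \cite{yag,rc,blm,ch,cum}. These results are local. For the rotor, capture into resonance has long been studied through averaged equations \cite{kon,sv,fd} and numerically \cite{cs}. The averaging theory of resonance and separatrix crossing \cite{n14,n17} describes most solutions for times of order $1/\e$, whereas we need every solution for all time. The work closest in aim to ours is the global analysis of periodically forced planar systems by Morozov and Shilnikov \cite{ms,mor}. In dimension four, Karabanov \cite{kar} studied the averaged system near a fixed resonance and found examples of irregular dynamics. We know of no earlier determination of all recurrent motions of $S_\e$.

From these sources we take the reduction of a resonance zone to a pendulum with constant torque, and the method of adding energy increments along separatrix loops. The additional ingredient is that in $S_\e$ the third slow variable of a resonance zone decouples, and the phase dependent damping terms cancel. This yields a Lyapunov function for the full equations, valid up to and including the boundary of the capture region.

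The paper is arranged as follows. In \S2 we define the first order data, state the main theorem and recall two lemmas. The theorem is proved in \S3. In \S4 it is applied to (\ref{model}), and the critical torque is examined.

\section{Bifurcation theory and recurrence}
Put $v=\dot\theta$, $u=z-i\dot z/\Omega$ and $H=v^2/2-\cos\theta$. The phase space is $\mathbb C\times\mathbb S^1\times\mathbb R$, with coordinates $(u,\theta,v)$. The unperturbed pendulum has three period annuli: the librations $|H|<1$, and the rotations $H>1$, $\pm v>0$. In each annulus we label a closed orbit $\gamma$ by its energy $h$. Its period $T(h)$ satisfies $T'\ne0$. Time on $\gamma$ is measured from $\theta=0$, with $v>0$ there in the case of a libration.

Define
\[
Q=-\int_0^TvM(v)\,dt,\qquad \kappa=\frac1T\int_0^TM'(v)\,dt .
\]
Differentiating $Q=-\oint M(v)\,d\theta$ with respect to $h$ gives
\begin{equation}\label{Qprime}
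Q'=-\kappa T .
\end{equation}
Let $Q_\pm$ be the integral of $-vM(v)\,dt$ over the separatrix loop on which $\pm v>0$.

We call $\gamma$ \emph{balanced} if $Q=0$, and \emph{resonant} if $\Omega T=2\pi n$ for a positive integer $n$. For a resonant orbit that is not balanced, set
\[
I_P=\int_0^TP\cos\Omega t\,dt,\qquad I_U=\int_0^TU\cos\Omega t\,dt,\qquad
\mathcal E=\frac{2I_PI_U}{\lambda QT}.
\]
The unperturbed solutions over $\gamma$ have $z=r\cos(\Omega t+\psi)$. For $r>0$, the bifurcation equations of \cite{c95} say that neither oscillator changes its energy, to first order, over one period. They read
\begin{equation}\label{bif}
\lambda\Omega T\,r=2I_P\sin\psi,\qquad Q=\Omega I_U\,r\sin\psi .
\end{equation}
We call $\gamma$ \emph{excited} if $\mathcal E>1$. In this case (\ref{bif}) has exactly two solutions. They have
\[
r^2=\frac{2I_PQ}{\lambda\Omega^2TI_U},\qquad \sin^2\psi=\frac1{\mathcal E},
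\]
and opposite nonzero values of $\cos\psi$. If $\mathcal E<1$ there is no solution.

The system is \emph{nondegenerate} if the following hold.
\begin{enumerate}
\item[(N1)] The numbers $M'(0)$, $Q_+$, $Q_-$ and $Q_++Q_-$ are nonzero.
\item[(N2)] Every balanced orbit is nonresonant and has $\kappa\ne0$.
\item[(N3)] No resonant orbit has $\mathcal E=1$, and every excited orbit has $\kappa\ne0$.
\end{enumerate}
There are then finitely many balanced orbits. Indeed, they are isolated by (\ref{Qprime}), and by (N1) and Condition 3 they avoid the center, the separatrix and large energies. There are also finitely many excited orbits. Resonant orbits accumulate only on the separatrix, where $T\to\infty$ and $Q$ has a nonzero limit in each annulus. The integrals $I_P$ and $I_U$ stay bounded there, as one sees by subtracting from $P$ and $U$ their values at the saddle. Hence $\mathcal E\to0$.

A nonempty compact invariant set $\Lambda$ is \emph{internally chain transitive} if, for all $\delta,t_0>0$, any two of its points are joined by finitely many orbit segments in $\Lambda$, each of duration at least $t_0$, with jumps smaller than $\delta$. Examples are periodic orbits, closures of homoclinic orbits and heteroclinic cycles, and limit sets of bounded solutions. The \emph{index} of a hyperbolic equilibrium or periodic orbit is its number of unstable eigenvalues or multipliers.

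\begin{theorem}\label{main}
Suppose $S_\e$ is nondegenerate, and let $\mathcal K$ be a compact subset of phase space. There is $\e_0>0$ such that, for $0<\e<\e_0$, the set $\mathcal K$ lies in a compact positively invariant set $\mathcal D$ whose internally chain transitive subsets are exactly the following orbits. All of them are hyperbolic.
\begin{enumerate}
\item[(a)] Two equilibria. The one near $(0,\pi,0)$ has index $1$. The one near $(0,0,0)$ has index $0$ if $M'(0)>0$ and index $2$ if $M'(0)<0$.
\item[(b)] For each balanced $\gamma$, one periodic orbit, which tends to $\{0\}\times\gamma$ as $\e\to0$. Its index is $0$ if $\kappa>0$ and $1$ if $\kappa<0$.
\item[(c)] For each excited $\gamma$ and each of the two solutions of (\ref{bif}), one periodic orbit, which tends to the corresponding unperturbed orbit. Its nontrivial multipliers are
\begin{equation}\label{mult}
\exp T\bigl(-\e\lambda+O(\e^{5/4})\bigr),\qquad
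\exp T\bigl(\pm\sqrt{\e\sigma}-\tfrac12\e\kappa+O(\e^{5/4})\bigr),
\end{equation}
where $\sigma=-\Omega^2T^{-2}T'I_U\,r\cos\psi$. Thus one orbit of the pair has index $1$. The other has index $0$ if $\kappa>0$ and index $2$ if $\kappa<0$.
\end{enumerate}
In particular, every solution starting in $\mathcal K$ converges to one of these orbits. The set $\mathcal D$ contains no other periodic orbit of any period, no quasiperiodic torus, no homoclinic orbit and no horseshoe.
\end{theorem}

We use two standard facts about Lyapunov functions.

\begin{lemma}\label{barrier}
An internally chain transitive set $\Lambda$ is connected. Let $V$ be a continuous function on $\Lambda$ and $c$ a real number. Suppose that near $\{V=c\}$ the derivative $\dot V$ exists, is continuous and has one strict sign. Then $V$ does not take the value $c$.
\end{lemma}
\begin{proof}
The set $\Lambda$ is connected, and the flow on it has no proper attractor \cite[Proposition 5.3]{ben}; see also \cite{con}. We may assume the sign is negative. The flow then maps $\{V\le c\}$ into $\{V<c\}$ for all positive times. If $c$ were attained, $\{V<c\}$ would contain a proper attractor.
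\end{proof}

\begin{lemma}\label{local}
Let $Z=0$ solve a smooth autonomous or periodic system. Let $V(Z)$ have a nondegenerate critical point at $0$, and suppose $\dot V\le-c|Z|^2$ on a closed ball about $0$, with $c>0$. Then no other solution stays in the ball for all real times. The zero solution is hyperbolic, and its index is the Morse index of $V$.
\end{lemma}
\begin{proof}
A solution that stays in the ball is square integrable, so it tends to $0$ in both time directions. Hence $V$ is constant along it, and it vanishes. The Hessian form of $V$ satisfies the same inequality for the variational equation. That equation therefore has no nonzero bounded solution. The form is positive on its stable subspace and negative on its unstable subspace.
\end{proof}

We also recall that, if $g$ has period $\tau$ and $I-e^{\tau\mathcal A}$ is invertible, the unique $\tau$-periodic solution of $dX/ds=\mathcal AX+g$ is
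\begin{equation}\label{green}
X(s)=(I-e^{\tau\mathcal A})^{-1}\int_0^\tau e^{t\mathcal A}g(s-t)\,dt .
\end{equation}

\section{Recurrent solutions of the coupled oscillator}
This section proves Theorem~\ref{main}. We first show that a chain transitive set concentrates on one component of a level set of $H$, and then treat each type of level. Constants $c,C>0$ are independent of $\e$. Remainders in differential equations are uniform on compact sets, together with their first derivatives in the phase variables.

\medskip\noindent
Step 1. [Normal forms] The support equation is
\[
\dot u=i\Omega u+\frac{i\e}{\Omega}\bigl(F(\re u)-\lambda\Omega\im u+P\bigr)+O(\e^2).
\]
Let $P_0$ be any constant. The average of the vector field $(i/\Omega)(F(\re u)-\lambda\Omega\im u+P_0)$ over rotations of the $u$-plane is $(i\alpha-\lambda/2)u$, where $\alpha=\alpha(|u|)$ is real and smooth in $u$. A substitution $\tilde u=u+\e S(u)$ replaces this field by its average. Hence, almost everywhere along a solution,
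\begin{equation}\label{amp}
\frac{d}{dt}|\tilde u|\le-\frac{\e\lambda}2|\tilde u|+\frac\e\Omega|P-P_0|+C\e^2 .
\end{equation}

Near a closed orbit $\gamma$ of energy $h$, use the coordinates $H$ and $\chi=\omega t$, where $\omega(H)=2\pi/T(H)$. By Condition 2, $P$ and $U$ have cosine series $\sum P_k(H)\cos k\chi$ and $\sum U_k(H)\cos k\chi$. The coupling in the pendulum equation has Hamiltonian $\e zU$. It therefore contributes $-\e z\omega\,\partial_\chi U$ to $\dot H$ and $\e z\omega\,\partial_HU$ to $\dot\chi$.

Apart from the terms already averaged, the terms of order $\e$ in $\dot u$ are harmonics $e^{ik\chi}$, with divisors $k\omega-\Omega$. Those in $\dot H$ and $\dot\chi$ are $e^{ik\chi}$, $ue^{ik\chi}$ and $\bar ue^{ik\chi}$, with divisors $k\omega$ and $k\omega\pm\Omega$. The divisors that do not vanish at $h$ are bounded away from zero on a common interval about $h$. A smooth change of variables, $O(\e)$-close to the identity, removes the corresponding harmonics. The change in $H$ adds to $\dot\chi$ only harmonics of the removable kind, and these are removed as well. If $\gamma$ is resonant, we obtain, keeping the same letters,
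\begin{equation}\label{nf}
\begin{aligned}
\dot u&=i(\Omega+\e\alpha)u-\tfrac12\e\lambda u+i\e a(H)e^{in\chi}+O(\e^2),\\
\dot H&=\e D(H)-\e b(H)\im(ue^{-in\chi})+O(\e^2),\\
\dot\chi&=\omega(H)+\e\omega_1(H)+\e\beta(H)\re(ue^{-in\chi})+O(\e^2).
\end{aligned}
\end{equation}
Here $\omega_1$ is real, and
\[
D=\frac QT,\qquad a=\frac{P_n}{2\Omega},\qquad b=\frac{n\omega U_n}2,\qquad \beta=\frac{\omega U_n'}2 .
\]
In particular $a(h)=I_P/(\Omega T)$, $b(h)=\Omega I_U/T$, and $\mathcal E=2ab/(\lambda D)$ at $h$. The definitions and (\ref{Qprime}) give
\begin{equation}\label{ident}
D'=-\kappa+\frac{\omega'}\omega D,\qquad b'=n\beta+\frac{\omega'}\omega b .
\end{equation}
If $\gamma$ is not resonant, (\ref{nf}) holds with $a=b=\beta=0$.

\medskip\noindent
Step 2. [A trapping region] Suppose $\gamma$ is neither resonant nor balanced. Over a bounded range of $u$, let $\Sigma_\gamma$ be the hypersurface $H=h$ in the coordinates (\ref{nf}). It is $O(\e)$-close to $\mathbb C\times\gamma$ and separates that part of phase space. For small $\e$ the flow crosses it in one direction, given by the sign of $Q$.

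Choose $\bar h$ so large that both rotations of energy $\bar h$ have $Q<0$ and $\omega>\Omega$. Then choose $R>2(\lambda\Omega)^{-1}\max\{|P|:H\le\bar h+1\}$. Let $\mathcal D$ be the part of $\{|\tilde u|\le R\}$ between the two corresponding hypersurfaces. By (\ref{amp}) with $P_0=0$, it is positively invariant for small $\e$. For large $\bar h$ and $R$, its interior contains $\mathcal K$ and the finitely many limiting orbits named in the theorem.

\medskip\noindent
Step 3. [Localization] The orbits (a), (b) and (c) are constructed in Steps 4, 6 and 9. To show that the list is complete, take any sequence $\e_j\to0$ and internally chain transitive sets $\Lambda_j\subset\mathcal D$ of $S_{\e_j}$. It suffices to show that, along a subsequence, $\Lambda_j$ is on the list. We write $\e$ for $\e_j$.

The components of the level sets of $H$ form a tree. Its three edges are the period annuli, and its vertices are the center and the separatrix. Pass to a subsequence along which the images of $\Lambda_j$ in this tree converge in the Hausdorff metric. The limit is connected.

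If the limit is not a point, it contains an open arc of an edge. That arc contains an orbit $\gamma$ which is neither resonant nor balanced. For large $j$ the connected set $\Lambda_j$ has points on both sides of $\Sigma_\gamma$, so it meets $\Sigma_\gamma$. This contradicts Lemma~\ref{barrier}, applied to a defining function of $\Sigma_\gamma$.

The limit is therefore a point. It is not an orbit that is neither resonant nor balanced, since then $\dot H\ne0$ on the compact invariant set $\Lambda_j$ by (\ref{nf}). Four cases remain: the center, the separatrix, a balanced orbit and a resonant orbit.

\medskip\noindent
Step 4. [The equilibria] Let $\theta_0$ be $0$ or $\pi$. The implicit function theorem gives an equilibrium with $z_*=O(\e)$ and $\theta_*=\theta_0+O(\e)$. Put $\zeta=z-z_*$, $y=\theta-\theta_*$, $Z=(\zeta,\dot\zeta,y,v)$ and $S(y)=\sin(\theta_*+y)-\sin\theta_*$. By Condition 2, the differentials of $P$ and $zU'$ vanish at $(0,\theta_0,0)$. So, for $|Z|\le\delta$,
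\[
\ddot\zeta+\Omega_\e^2\zeta=-\e\lambda\dot\zeta+R_1,\qquad
\ddot y+S(y)=-\e M'(0)v+R_2,
\]
where $\Omega_\e^2=\Omega^2+\e F'(0)$ and $|R_i|\le C\e(\delta+\e)|Z|$. The function
\[
V=\frac12\bigl(\dot\zeta^2+\Omega_\e^2\zeta^2+\e\lambda\zeta\dot\zeta\bigr)
+\frac1{M'(0)}\Bigl(\frac{v^2}2+\int_0^yS\Bigr)+\frac\e2vS(y)
\]
satisfies
\[
\dot V\le-\frac\e2\bigl(\lambda\dot\zeta^2+\lambda\Omega_\e^2\zeta^2+v^2+S^2\bigr)+C\e(\delta+\e)|Z|^2 .
\]
Lemma~\ref{local} applies on a ball whose radius is independent of $\e$. It gives the indices in (a), and shows that this ball contains no other complete orbit.

Suppose the limit in Step 3 is the center or the separatrix. We claim that $u\to0$ uniformly on $\Lambda_j$. Take the corresponding $\theta_0$ and put $P_0=P(\theta_0,0)$. Every unperturbed solution on the limiting level has $\int_{\mathbb R}|P-P_0|\,dt\le C_0$, for some constant $C_0$. Fix $t_0>0$. By continuous dependence, for large $j$ the integral of $|P-P_0|$ over any orbit segment in $\Lambda_j$ of duration $t_0$ is at most $C_0+1$. Integrating (\ref{amp}) from $-\infty$ gives
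\[
\limsup_j\ \max_{\Lambda_j}|u|\le\frac{2(C_0+1)}{\lambda\Omega t_0}.
\]
Since $t_0$ is arbitrary, the claim follows. In the case of the center, $\Lambda_j$ then lies in the ball above and is the equilibrium.

\medskip\noindent
Step 5. [The separatrix] Near the saddle put $y=\theta-\pi$ and $x_\pm=v\pm2\sin(y/2)$. Then
\[
H-1=\tfrac12x_+x_-,\qquad \dot x_\pm=\pm\cos(y/2)\,x_\pm+O(\e),\qquad |\dot H|\le C\e|v| .
\]
Fix a small $\eta>0$. If a solution stays in the box $|x_\pm|\le\eta$ during $[t_1,t_2]$, then
\begin{equation}\label{box}
|x_-|\le\eta e^{-(t-t_1)/2}+C\e,\qquad |x_+|\le\eta e^{-(t_2-t)/2}+C\e .
\end{equation}
During the first and the last $2\ln(1/\e)$ units of time of the stay, $H$ varies by at most $C\e(\eta+\e\ln(1/\e))$. At all other times of the stay, $H-1=O(\e^2)$. Hence, for small $\e$, the quantity $(H-1)/\e$ has oscillation at most $C\eta$ on any stay, however long. On an infinite stay its modulus is at most $C\eta$. Here $C$ does not depend on $\eta$.

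Take a solution in $\Lambda_j$. Call the times at which $\theta=0$ \emph{crossings}, number them consecutively, and let $s_i$ be the sign of $v$ at crossing $i$. Choose $t_0$ so that the parts $|t|\ge t_0-1$ of the two separatrix loops lie in the interior of the box and contribute less than $\eta$ to $\int|vM(v)|\,dt$. For large $j$, continuous dependence shows that the time intervals of radius $t_0$ about the crossings are disjoint, and that outside them the solution is in the box. By Step 4, $\dot H=-\e vM(v)+o(\e)$ on these intervals.

Let $e_i$ be a value of $(H-1)/\e$ on the stay before crossing $i$, so that $e_{i+1}$ belongs to the stay after it. For fixed $j$ these numbers are bounded. With $\delta=C\eta$ we have the following.
\begin{enumerate}
\item[(i)] $|e_{i+1}-e_i-Q_{s_i}|\le\delta$.
\item[(ii)] If $s_{i-1}=s_i$ then $e_i\ge-\delta$. If $s_{i-1}\ne s_i$ then $e_i\le\delta$.
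\item[(iii)] If crossing $i$ is the first, then $|e_i|\le\delta$. If it is the last, then $|e_{i+1}|\le\delta$.
\end{enumerate}
To see (ii), note that in the first case the stay contains a point with $\theta=\pi$, where $H\ge1$. In the second it contains a point with $v=0$, where $H\le1$.

By (N1) we can choose $\eta$ so that $4\delta<\min(|Q_+|,|Q_-|,|Q_++Q_-|)$. We show that there is no crossing. Reversing the order of the sequence changes the signs of $Q_\pm$ in (i)--(iii), so we may assume $Q_++Q_-<0$.

Suppose $Q_{s_i}>0$ and $e_i\ge-\delta$. Then $e_{i+1}>\delta$. By (iii) and (ii) there is a next crossing, and it has the same sign. By induction the $e_i$ are unbounded, which is impossible. Thus a crossing with $Q_{s_i}>0$ has $e_i<-\delta$. By (iii) and (ii) it is immediately preceded by a crossing of the other sign. Group each such crossing with its predecessor, and let every remaining crossing form a group by itself. Each group lowers $e_i$ by more than $2\delta$. Boundedness allows only finitely many groups, and then (iii) allows none.

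So every solution in $\Lambda_j$ stays in the box for all time, and (\ref{box}) gives $x_\pm=O(\e)$. By Step 4, $\Lambda_j$ is the equilibrium near $(0,\pi,0)$.

\medskip\noindent
Step 6. [Balanced orbits] Let $\gamma$ be balanced. By (N2) it is not resonant. With $\chi$ as independent variable, (\ref{nf}) becomes the $2\pi$-periodic system
\[
\frac{du}{d\chi}=m(u,H)u+O(\e^2),\qquad \frac{dH}{d\chi}=\e\frac D\omega+O(\e^2),\qquad
m=\frac{i(\Omega+\e\alpha)-\e\lambda/2}{\omega+\e\omega_1}.
\]
Here $D(h)=0$ and $D'(h)=-\kappa\ne0$. Take $i\Omega/\omega(h)$ and $-\e\kappa/\omega(h)$ as the linear parts of the equations for $u$ and $H-h$. The corresponding operators (\ref{green}) have norms $O(1)$ and $O(1/\e)$, because $\Omega/\omega(h)$ is not an integer. For large $C$, the resulting fixed point map preserves the set of periodic functions with $\|u\|_\infty\le C\e^2$ and $\|H-h\|_\infty\le C\e$. Its Lipschitz constant there is $O(\e)$. This gives a periodic solution $(u_*,H_*)$.

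Put $Z=(u-u_*,H-H_*)$ and $V=|u-u_*|^2+(H-H_*)^2/\kappa$. Since $u_*=O(\e^2)$,
\[
\frac d{d\chi}(u-u_*)=m(u,H)(u-u_*)+O(\e^2|Z|).
\]
Also $\re m\le-c\e$, and $(D/\omega)'/\kappa\le-c$ near $h$. Therefore $dV/d\chi\le-c\e|Z|^2$ on a ball of fixed radius, and Lemma~\ref{local} gives (b).

If $\gamma$ is the limit in Step 3, the first equation of (\ref{nf}) gives $u=O(\e)$ on $\Lambda_j$. So $\Lambda_j$ lies in this ball and is the periodic orbit.

\medskip\noindent
Step 7. [A priori bounds at a resonance] Suppose the limit in Step 3 is a resonant orbit $\gamma$. By (N2), $D(h)\ne0$. At a maximum of $H$ on $\Lambda_j$, equation (\ref{nf}) gives
\begin{equation}\label{need}
|D|\le|b|\,|u|+O(\e).
\end{equation}
Hence $b(h)\ne0$, and near $h$ we may define
\[
L=|u|^2+\int_h^H\frac{2a}b,\qquad \ell(H)=\frac{2aD}b+\lambda\int_h^H\frac{2a}b .
\]
By (\ref{nf}), the derivative of $|u|^2$ is $\e(-\lambda|u|^2+2a\im(ue^{-in\chi}))+O(\e^2)$. The resonant harmonic therefore cancels from $\dot L$:
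\begin{equation}\label{L}
\dot L=\e\bigl(-\lambda L+\ell(H)\bigr)+O(\e^2).
\end{equation}
Integrating from $-\infty$, we find on $\Lambda_j$ that
\begin{equation}\label{Lbound}
|L-\ell(h)/\lambda|\le C\bigl(\max_{\Lambda_j}|H-h|+\e\bigr).
\end{equation}
Thus $|u|^2$ converges uniformly to $r_0^2:=\ell(h)/\lambda$. In the limit, (\ref{need}) becomes $D^2\le b^2r_0^2=\mathcal ED^2$. By (N3), $\gamma$ is excited. The number $r_0>0$ is the amplitude determined by (\ref{bif}).

Write $u=re^{i\varphi}$, $\psi=\varphi-n\chi$, $\nu(H)=\Omega-n\omega(H)$ and $\mu=\sqrt\e$. Then $\nu(h)=0$ and $\nu'(h)=\Omega T'/T\ne0$. Near $r=r_0$ we have $\dot r=O(\e)$, $\dot\varphi=\Omega+O(\e)$ and
\begin{equation}\label{psi}
\dot\psi=\nu(H)+\e\bigl(\alpha-n\omega_1+(a/r-n\beta r)\cos\psi\bigr)+O(\e^2).
\end{equation}
Let $g$ be a smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For a large constant $C_1$ put
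\[
G=H-\e\,g\Bigl(\frac{H-h}{C_1\mu}\Bigr)\frac{b(H)\,r\cos\psi}{\nu(H)}=H+O(\mu).
\]
Where $|H-h|>2C_1\mu$, we have $\dot G=\e D+O(\e^2/\nu^2)=\e(D+O(C_1^{-2}))$, which is not zero. So the maximum and minimum of $G$ on $\Lambda_j$ are attained where $|H-h|\le2C_1\mu$. Together with (\ref{Lbound}), this proves
\begin{equation}\label{apriori}
H-h=O(\mu),\qquad x:=L-r_0^2=O(\mu)\qquad\text{on }\Lambda_j .
\end{equation}

\medskip\noindent
Step 8. [Equations in the resonance zone] Let $\gamma$ be excited. Denote by $\alpha_0$ and $\alpha_1$ the values of $\alpha-n\omega_1$ and $a/r-n\beta r$ at $(r_0,h)$. Replace the variables $(H,r)$ by $(J,x)$, where
\[
\mu J=\nu(H)+\e(\alpha_0+\alpha_1\cos\psi).
\]
Use $s=\mu\varphi/\Omega$ as independent variable, so that $\dot s=\mu(1+O(\mu^2))$. In this step, functions of $H$ written without an argument are evaluated at $h$. In the region $J=O(1)$, $x=O(\mu)$, which contains $\Lambda_j$, we have
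\[
H-h=\frac{\mu J}{\nu'}+O(\mu^2),\qquad r=r_0-\frac a{br_0}(H-h)+O(|x|+\mu^2).
\]
Equations (\ref{nf}), (\ref{L}) and (\ref{psi}) give
\begin{align*}
\psi_s&=J+O(\mu^2),\qquad x_s=-\mu\lambda x+\mu^2(\ell'/\nu')J+O(\mu^3),\\
J_s&=\nu'(H)\bigl(D(H)-b(H)r\sin\psi\bigr)-\mu\alpha_1J\sin\psi+O(\mu^2).
\end{align*}
Put $f(\psi)=\nu'(D-br_0\sin\psi)$ and expand the last equation. Its leading term is $f$, and the coefficient of $\mu J$ is
\[
\frac{\nu''}{\nu'^2}f+D'-b'r_0\sin\psi+\frac a{r_0}\sin\psi-\alpha_1\sin\psi
=\frac{\nu''}{\nu'^2}f+D'-(b'-n\beta)r_0\sin\psi .
\]
By (\ref{ident}) this equals $d_0f-\kappa$, where $d_0=\nu''/\nu'^2+\omega'/(\omega\nu')$. Thus
\[
J_s=(1+\mu d_0J)f(\psi)-\mu\kappa J+O(|x|+\mu^2).
\]

Any Hausdorff limit of the projections of $\Lambda_j$ to the $(\psi,J)$-cylinder is therefore a compact invariant set of
\begin{equation}\label{pend}
\psi_s=J,\qquad J_s=f(\psi).
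\end{equation}
This is a pendulum with the nonzero constant torque $\nu'D$. It has one saddle and one center, at the two angles that solve (\ref{bif}). Its solutions that are bounded in both time directions fill the closed disk $\Delta$ enclosed by the homoclinic loop of the saddle. The $\psi$-range of $\Delta$ has length less than $2\pi$. So, for large $j$, we can regard $\psi$ as a bounded real variable on $\Lambda_j$. Since $\chi=(\varphi-\psi)/n$, the angle $\varphi$ is then a coordinate modulo $2\pi n$. The equations have period $\tau=\mu T$ in $s$.

Now define $Y$ by $x=\mu^{3/2}Y+\mu^2(\ell'/\nu')\psi$. Throughout the region (\ref{apriori}) we have $Y_s=-\mu\lambda Y+O(\mu^{3/2})$. Hence $Y=O(\mu^{1/2})$ on $\Lambda_j$. On bounded sets of $(\psi,J,Y)$ the full system takes the form
\begin{equation}\label{zone}
\begin{aligned}
\psi_s&=J+O(\mu^{3/2}),\\
J_s&=(1+\mu d_0J)f(\psi)-\mu\kappa J+O(\mu^{3/2}),\\
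Y_s&=-\mu\lambda Y+O(\mu^{3/2}).
\end{aligned}
\end{equation}
The right sides are smooth in $(\psi,J,Y,\varphi,\sqrt\mu)$. So the derivatives of the remainders with respect to $(\psi,J,Y)$ are also $O(\mu^{3/2})$.

\medskip\noindent
Step 9. [The two resonant orbits] Let $\psi_0$ be either zero of $f$. Then $f'(\psi_0)=-\nu'br_0\cos\psi_0$ is the number $\sigma\ne0$ of the theorem. Without the remainders, the linear part of (\ref{zone}) at $(\psi_0,0,0)$ is
\[
\mathcal A=\begin{pmatrix}0&1&0\\ \sigma&-\mu\kappa&0\\0&0&-\mu\lambda\end{pmatrix}.
\]
Since $\tau\to0$ and $\sigma\ne0$, the operator (\ref{green}) has norm $O(1)$ on the first block. On the second block its norm is $1/(\mu\lambda)$. For large $C$, the fixed point map preserves the set of $\tau$-periodic functions with
\begin{equation}\label{close}
\|\psi-\psi_0\|_\infty+\|J\|_\infty\le C\mu^{3/2},\qquad \|Y\|_\infty\le C\mu^{1/2}.
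\end{equation}
Its Lipschitz constant there is $O(\mu^{1/2})$. This gives a periodic solution.

The variational equation of this solution has matrix $\mathcal A+O(\mu^{3/2})$. Its monodromy matrix is therefore $e^{\tau\mathcal A}+O(\tau\mu^{3/2})$, which has logarithm $\tau(\mathcal A+O(\mu^{3/2}))$. The eigenvalues $0,\pm\sqrt\sigma$ of $\mathcal A$ at $\mu=0$ are simple. So the exponents with respect to $s$ are $-\mu\lambda$ and $\pm\sqrt\sigma-\mu\kappa/2$, up to $O(\mu^{3/2})$. This proves (\ref{mult}).

It remains to show that $\Lambda_j$ is one of the two orbits. Make the $s$-dependent translation that moves the periodic solution to $(\psi_0,0,0)$, and put $Z=(\psi-\psi_0,J,Y)$. By (\ref{close}), and because $Y$ enters the main terms linearly, (\ref{zone}) keeps its form, with remainders $O(\mu^{3/2}|Z|)$ on bounded sets. Let $W(\psi)=-\int_{\psi_0}^\psi f$ and $c_0=(2\max|f'|)^{-1}$, and define
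\[
V=\frac1\kappa\Bigl(\frac{J^2}2-\frac{\mu d_0J^3}3+W(\psi)\Bigr)-\mu c_0Jf(\psi)+Y^2 .
\]
Along the main terms of (\ref{zone}), the derivative of $V$ is
\[
-\mu\bigl((1+c_0f')J^2+c_0f^2+2\lambda Y^2\bigr)+O\bigl(\mu^2(J^2+f^2)\bigr).
\]
Since $|\nabla V|\le C|Z|$, the full system satisfies
\begin{equation}\label{lyap}
V_s\le-c\mu(J^2+f^2+Y^2)+C\mu^{3/2}|Z|^2 .
\end{equation}

First take $\psi_0$ at the saddle of (\ref{pend}). Fix a compact neighborhood of $\Delta$ that contains no further equilibrium of (\ref{pend}), and on which $J^2/2+W$ attains its minimum $W_c<0$ only at the center. For large $j$, the set $\Lambda_j$ lies over this neighborhood and has $Y=o(1)$. By (\ref{lyap}), $V_s<0$ on $\Lambda_j$ except at $Z=0$ and possibly within distance $\mu^{1/8}$ of the center. By Lemma~\ref{barrier}, every value of $V$ on $\Lambda_j$ is either $0$ or $W_c/\kappa+o(1)$. Since $\Lambda_j$ is connected, only one of these alternatives occurs.

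If $V\equiv0$ on $\Lambda_j$, then $V_s\equiv0$, so $Z\equiv0$ and $\Lambda_j$ is the first periodic orbit. Otherwise $\Lambda_j$ lies within $o(1)$ of the center. In that case take $\psi_0$ at the center. Now (\ref{lyap}) gives $V_s\le-c\mu|Z|^2$ on a ball of fixed radius. By Lemma~\ref{local}, $\Lambda_j$ is the second periodic orbit. This completes the proof of Theorem~\ref{main}. \qed

\section{Applications}
We now treat the model (\ref{model}) with $AB>0$, $m_2>0$ and $m_1\ge0$. The function $F$ and the remainders are arbitrary. Put $m_*=4m_2/\pi$. Then $\kappa\equiv M'(0)=m_2$ and
\[
Q_+=-2\pi(m_1+m_*),\qquad Q_-=2\pi(m_1-m_*).
\]
Along an unperturbed solution of energy $h$, the relations $v^2=2(h+\cos\theta)$ and $\dot v=-\sin\theta$ give
\begin{equation}\label{PU}
v^2\cos\theta=\frac23\Bigl(1+h\cos\theta-\frac{d^2}{dt^2}\cos\theta\Bigr).
\end{equation}
At a resonance we obtain, as in \cite{c95},
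\[
I_P=\tfrac23A(h+\Omega^2)I,\qquad I_U=BI,\qquad I:=\int_0^T\cos\theta\cos\Omega t\,dt .
\]

On librations and on rotations with $v>0$ we have $Q<0$. None of these orbits is excited, because $I_PI_U\ge0$. This inequality is clear for $h\ge0$. For a libration with $n$ odd, $I=0$, since $\cos\theta$ has period $T/2$. For $h<0$ and $n$ even, $T\le2\sqrt2\,\pi$, so $\Omega^2\ge2$ and $h+\Omega^2>0$.

For rotations with $v<0$ put $k^2=2/(1+h)$. Let $K$, $E$ and $K'$ be the usual complete elliptic integrals of modulus $k$, the prime now denoting the complementary integral. Then
\[
T=2kK,\qquad \cos\theta=1-2\operatorname{sn}^2(t/k),\qquad Q=2\pi(m_1-m_*E/k).
\]
With $q=e^{-\pi K'/K}$, the expansion
\[
(kK)^2\operatorname{sn}^2x=K^2-KE-2\pi^2\sum_{n\ge1}\frac{nq^n}{1-q^{2n}}\cos\frac{n\pi x}K
\]
is stated in \cite[p.~520]{ww} and proved in \cite{c95}. It gives $I=2\pi\Omega/\sinh(\Omega kK')$ at each resonance. Define $k_n$ by $k_nK(k_n)=\pi n/\Omega$, and set
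\[
m^{(n)}=m_*\frac{E(k_n)}{k_n},\qquad
w_n=\frac{4AB\Omega^3\,(2k_n^{-2}-1+\Omega^2)}{3\lambda n\,\sinh^2\bigl(\Omega k_nK'(k_n)\bigr)} .
\]
Substitution shows that the $n$th resonance has $\mathcal E=w_n/(m_1-m^{(n)})$. Let $\mathcal X$ consist of $m_*$ and the endpoints of the intervals $(m^{(n)},m^{(n)}+w_n)$, $n\ge1$. Let $N(m_1)$ be the number of these intervals that contain $m_1$.

\begin{theorem}\label{count}
The only accumulation point of $\mathcal X$ is $m_*$. For $m_1\notin\mathcal X$, Theorem~\ref{main} applies and gives the following in $\mathcal D$ for small $\e$.
\begin{enumerate}
\item If $m_1<m_*$, there is no periodic orbit, and every solution converges to an equilibrium.
\item If $m_1>m_*$, there are exactly $2N(m_1)+1$ periodic orbits. One is a nonresonant sink. The others form $N(m_1)$ resonant pairs, each consisting of a sink and a saddle of index $1$. Almost every solution converges to one of the $N(m_1)+1$ periodic sinks or to the stable equilibrium.
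\end{enumerate}
Moreover,
\[
\lim_{m_1\downarrow m_*}(m_1-m_*)N(m_1)=w:=\frac{4AB\Omega^3(1+\Omega^2)}{3\lambda\sinh^2(\pi\Omega/2)} .
\]
\end{theorem}
\begin{proof}
The computations above give (N1)--(N3) for $m_1\notin\mathcal X$. They also show that exactly $N(m_1)$ orbits are excited. The function $E(k)/k$ decreases from $\infty$ to $1$ on $(0,1)$. So there is exactly one balanced orbit if $m_1>m_*$. If $m_1<m_*$ there is none, and $N(m_1)=0$. The indices follow from $\kappa=m_2>0$. The stable manifolds of the finitely many orbits of positive index have measure zero.

Since $K(k_n)\sim\pi n/\Omega$, the numbers $1-k_n^2$ and $m^{(n)}-m_*$ tend to zero exponentially. Also $nw_n\to w$. This proves the statement about $\mathcal X$. Put $\delta=m_1-m_*$. The inequality $m^{(n)}<m_1$ fails for only $O(\ln(1/\delta))$ indices. The inequality $m_1<m^{(n)}+w_n$ has the form $n\delta<w+o(1)$ as $n\to\infty$. Hence $\delta N(m_1)\to w$.
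\end{proof}

Near $m_*$ the dynamics is different. We use Shilnikov's theorem in the following form \cite{sh}; see also \cite{deng} and \cite[Chapter 13]{sstc}. Let an equilibrium $O$ of a smooth flow have exactly one unstable eigenvalue $\rho_1>0$. Suppose the other eigenvalues are stable, and that those nearest the imaginary axis are a simple nonreal pair with real part $-\rho_2>-\rho_1$. An extended unstable manifold is an invariant manifold that contains $W^u(O)$ and is tangent at $O$ to the eigenspace of these three eigenvalues. Let $\Gamma$ be a homoclinic orbit which is not in the strong stable manifold $W^{ss}(O)$, and along which an extended unstable manifold is transverse to $W^s(O)$. Then every neighborhood of $\Gamma\cup\{O\}$ contains a suspended hyperbolic horseshoe.

\begin{theorem}\label{chaos}
For every sufficiently small $\e>0$ there is a torque $m_1(\e)=m_*+O(\e)$ at which the equilibrium $O$ near $(0,\pi,0)$ has a homoclinic orbit satisfying these hypotheses. Hence, for $m_1$ in an open interval about $m_1(\e)$, the system has a horseshoe and infinitely many periodic orbits.
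\end{theorem}
\begin{proof}
The equations of Step 4 hold uniformly for $m_1$ near $m_*$. They show that the eigenvalues at $O$ are
\[
\pm1+O(\e),\qquad -\tfrac12\e\lambda+O(\e^2)\pm i(\Omega+O(\e)).
\]
So the eigenvalue conditions hold.

Multiply the perturbation by a cutoff equal to $1$ for $|u|\le1$ and to $0$ for $|u|\ge2$. The invariant disk $\{|u|\le3,\ \theta=\pi,\ v=0\}$ of $S_0$ is normally hyperbolic. It persists as a disk $\mathcal M$ containing $O$. The stable and unstable manifolds of $\mathcal M$ are of class $C^4$ jointly in the point and in $(\e,m_1)$ \cite{fen,wig}. Near the lower separatrix loop they meet the section $\theta=0$ in graphs $H=H^s(u)$ and $H=H^u(u)$.

On that loop $1+\cos\theta=2\operatorname{sech}^2t$, and
\[
I_\infty:=\int_{\mathbb R}(1+\cos\theta)\cos\Omega t\,dt=\frac{2\pi\Omega}{\sinh(\pi\Omega/2)}>0 .
\]
Since $H=1+O(\e^2)$ on $\mathcal M$, integration of $\dot H$ gives Melnikov's formula \cite{wig}. For $|u|\le1/2$ it reads
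\begin{equation}\label{mel}
\begin{aligned}
\frac{H^u(u)-H^s(u)}\e&=\int_{\mathbb R}\bigl(-vM(v)+B\re(ue^{i\Omega t})\,v\sin\theta\bigr)dt+O(\e)\\
&=2\pi(m_1-m_*)-B\Omega I_\infty\im u+O(\e).
\end{aligned}
\end{equation}
The remainder is $O(\e)$ in the $C^1$ sense in $(u,m_1)$.

The lower branches of $W^u(O)$ and $W^{ss}(O)$ also depend smoothly on $(\e,m_1)$. Let $u^-$ and $u^+$ be the values of $u$ at which they meet the section. Variation of constants in the support equation gives
\[
u^\pm=u(O)+\frac{i\e}\Omega\int_{\pm\infty}^0e^{-i\Omega t}P\,dt+O(\e^2).
\]
In particular $u^\pm=O(\e)$. By (\ref{PU}) with $h=1$,
\begin{equation}\label{flip}
u^--u^+=\frac{2i\e A(1+\Omega^2)I_\infty}{3\Omega}+O(\e^2)\ne0 .
\end{equation}

By (\ref{mel}) and the implicit function theorem, the equation $H^u(u^-)=H^s(u^-)$ has a solution $m_1(\e)=m_*+O(\e)$. At this torque the lower branch $\Gamma$ of $W^u(O)$ lies in $W^s(\mathcal M)$. Thus $|v|+|\theta-\pi|=O(e^{-t/2}+\e)$ on $\Gamma$ for $t\ge0$. Inequality (\ref{amp}) with $P_0=0$ then keeps $u=O(\e)$ for all time, so $\Gamma$ is not affected by the cutoff. Its forward limit set lies in the ball of Step 4 and therefore equals $O$. Hence $\Gamma$ is homoclinic.

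The orbit $\Gamma$ follows the lower loop and meets the section once. By (\ref{flip}) it is not in $W^{ss}(O)$. The manifold $W^u(\mathcal M)$ is an extended unstable manifold of $O$. The manifold $W^s(O)$ is open in $W^s(\mathcal M)$, since both have dimension three. The derivative of (\ref{mel}) with respect to $\im u$ is not zero, so $W^u(\mathcal M)$ and $W^s(O)$ are transverse along $\Gamma$. Shilnikov's theorem now applies. A hyperbolic horseshoe persists under small changes of $m_1$.
\end{proof}

\subsection{Remarks and open questions}
A change of $m_1$ by $O(\e)$ changes $S_\e$ by $O(\e^2)$. Theorem~\ref{chaos} therefore shows that, when $Q_-=0$, terms of second order can produce infinitely many periodic orbits. Under (N1)--(N3), such terms affect neither the list of recurrent motions nor their indices. In particular, no second order bifurcation analysis is needed to decide stability.

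The attracting invariant curves observed numerically in \cite{c95} belong to a decoupled system in which the support oscillates with constant amplitude. They do not conflict with Theorem~\ref{main}. When $\lambda>0$, the free oscillation of the support decays over a nonresonant balanced orbit, and the corresponding attractor is the periodic orbit (b).

The proof gives no estimate for $\e_0$, which depends on $\mathcal K$ and on the system. In the last formula of Theorem~\ref{count}, the limit $\e\to0$ is taken first. We have not determined the dynamics at the points of $\mathcal X$, and we do not know whether nonperiodic attractors accompany the horseshoes near $m_*$. Without Condition 2, the resonant harmonics in the two energy equations need not be in phase. The cancellation (\ref{L}) can then fail, and our argument does not apply.

\end{document}
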